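\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Frac}{Frac}
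\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\rk}{rk}

\title{The Woo--Yong conjecture via torus contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Dou's theorem that the local Weil divisor classes of a type~A Schubert variety are detected at the generic points of its singular locus. This theorem contains the Woo--Yong conjecture on the non-Gorenstein locus. We use just two properties of a transverse slice: it is normal, and it has coordinates whose torus weights are distinct positive roots. In type~A, a variety with these properties and a nontrivial line bundle on the complement of its origin must be a cone of matrices of rank at most one. The same method proves Dou's detection theorem for torsion classes in every finite type, with no computer calculation.
\end{abstract}
\maketitle
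\tableofcontents

\setcounter{section}{-1}
\section{An outline of the geometry behind the proof}

This informal section is not used in the proofs.

Let $D$ be a Weil divisor on a Schubert variety, and let $Y$ be a component of the locus where $D$ is not Cartier. We want $Y$ to be a component of the singular locus. A slice $N$ transverse to $Y$ is a cone, and $D$ defines a nontrivial line bundle on $N\setminus\{0\}$. So it suffices to show that such a line bundle forces $N\setminus\{0\}$ to be smooth.

One-parameter subgroups of the torus contract $N$ onto smaller cones $N_F$. Let $Z_F$ be the set of points contracted to the origin. Away from $Z_F$, the line bundle is pulled back from $N_F\setminus\{0\}$. Hence either the smaller punctured cone also has a nontrivial line bundle, and induction applies, or $Z_F$ contains a divisor of $N$. The second alternative is very restrictive.

\begin{example}
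Let $N$ be the variety of singular $3\times3$ matrices, and scale the first row to zero. Then $N_F=\A^6$, and $Z_F=\A^3$ has codimension five. So $\Pic(N\setminus\{0\})=0$, although $N$ is not factorial. Now do the same with the $2\times k$ matrices of rank at most one, where $k\ge2$. Then $N_F=\A^k$, and $Z_F=\A^k$ is a divisor. Its class generates $\Pic(N\setminus\{0\})\simeq\Z$, and the singularity is isolated.
\end{example}

In type~A the coordinates of $N$ are the edges of an acyclic directed graph, and the basic contraction deletes a source or a sink. The proof is an induction on this graph.

\section{Introduction}

Fix a connected complex reductive group $G$ with a maximal torus, a Borel subgroup and a parabolic subgroup $T\subseteq B\subseteq P$. For a Schubert variety $X\subseteq G/P$, let $\M(X)$ be the set of irreducible components of $\Sing X$. We write $\eta_Y$ for the generic point of a subvariety $Y$. Woo and Yong determined which type~A Schubert varieties are Gorenstein, and predicted where the others fail to be so \cite[Conjecture~1]{WY06}.

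\begin{conjecture}[Woo--Yong]\label{conj}
In type~A, the non-Gorenstein locus of $X$ is the union of those $Y\in\M(X)$ for which $\OO_{X,\eta_Y}$ is not Gorenstein.
\end{conjecture}

Dou \cite{Dou26} recently deduced this from a theorem about all Weil divisors. Our purpose is to give a simpler proof of that theorem.

\subsection{Detection of all classes in type A}
Write $\NC(D)$ for the closed set of points at which a Weil divisor $D$ is not Cartier. For a point $x\in X$, closed or not, consider the localization map
\[
 \rho_x:\Cl(\OO_{X,x})\longrightarrow
 \bigoplus_{Y\in\M(X),\ x\in Y}\Cl(\OO_{X,\eta_Y}).
\]

\begin{theorem}[{\cite[Theorem~1.2]{Dou26}}]\label{thm:A}
Let $X\subseteq\GL_n/P$ be a Schubert variety. Then $\rho_x$ is injective for all $x\in X$. For any Weil divisor $D$ on $X$, the locus $\NC(D)$ is the union of those $Y\in\M(X)$ with $\eta_Y\in\NC(D)$.
\end{theorem}

We derive this from Theorem~\ref{thm:segre}, which makes no reference to Schubert varieties. It concerns an arbitrary normal irreducible closed subvariety $N$ of the strictly upper triangular matrices that is stable under conjugation by diagonal matrices. It says that if $\Pic(N\setminus\{0\})\ne0$, then $N$ is isomorphic to a cone of matrices of rank at most one.

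\subsection{Detection of torsion classes in every type}
Theorem~\ref{thm:A} fails in type~D \cite[Theorem~1.5]{Dou26}. Our method also proves the part of it that survives in general.

\begin{theorem}[{\cite[Theorem~1.3]{Dou26}}]\label{thm:torsion}
Let $G$ be arbitrary and let $X\subseteq G/P$ be a Schubert variety. For all $x\in X$, the kernel of $\rho_x$ contains no nonzero element of finite order.
\end{theorem}

\subsection{Relation to earlier work}
The minuscule case of the conjecture is due to Perrin \cite{Per09}. Cones of rank-one matrices appear among the generic singularities found by Cortez \cite{Cor03} and Manivel \cite{Man01}. We use neither those results nor any description of the singular locus.

The only earlier proof of Theorem~\ref{thm:A} that we know is the one in \cite[Section~3]{Dou26}. It moves a divisor onto the components of a coordinate hyperplane section. Rank-matrix calculations in Bruhat order then produce, for each pair of neighbouring components, a singular component that compares their coefficients. The argument below has no such constructions, and in type~A it needs neither Bruhat order nor the equations of a Schubert variety. The proof of Theorem~\ref{thm:torsion} in \cite[Sections~4, 5 and~8]{Dou26} uses a local Lefschetz theorem, Bott--Samelson resolutions and computer certificates. We replace these by an inspection of root systems of rank two.

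Several ingredients come from elsewhere. Passing to the punctured spectrum at a generic point of $\NC(D)$ is the idea behind Grothendieck's parafactoriality \cite[Expos\'e~XI]{Gro68}, and Dou applies it to torsion classes. The standard orbit argument of Lemma~\ref{lem:toric} also appears in \cite{Dou26}, as does the identification of Veronese cones as the source of torsion in type~C. Lemma~\ref{lem:face} is a relative form of the classical fact that a normal cone has trivial Picard group \cite[\S10]{Fos73}. Donten-Bury, Escobar and Portakal \cite{DEP21} encode the weights of type~A slices by acyclic graphs. Studying an attractive fixed point through the fixed loci of subtori is a familiar technique; see Brion \cite{Bri99}. To our knowledge the classifications in Theorems~\ref{thm:segre} and~\ref{thm:veronese} are new.

Sections~\ref{sec:cones} and~\ref{sec:A} contain the whole proof of Theorem~\ref{thm:A}. Section~\ref{sec:torsion} proves Theorem~\ref{thm:torsion} and is independent of Section~\ref{sec:A}. No result of \cite{Dou26} is assumed.

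\section{Root cones and Schubert charts}\label{sec:cones}

\subsection{Root cones}
Let $\Phi$ be a finite reduced crystallographic root system, with a positive system $\Phi^+$ and root lattice $\Lambda$. A \emph{root cone} is a variety $N=\Spec A$, where $A$ is a $\Lambda$-graded normal domain with $\C$-algebra generators
\[
 x_\alpha\quad(\alpha\in\Gamma),\qquad \deg x_\alpha=\alpha,\qquad \Gamma\subseteq\Phi^+,
\]
none of which is a polynomial in the others. Thus $N$ is a closed subvariety of $\A^\Gamma$ that is stable under the torus $\Spec\C[\Lambda]$. The height function gives $A$ a positive grading, so $N$ contracts to the origin. Put $N^\circ=N\setminus\{0\}$.

Every divisor class of a nonnegatively graded normal Noetherian domain is represented by a homogeneous divisorial ideal \cite[\S10]{Fos73}. By the graded Nakayama lemma, it follows that
\begin{equation}\label{eq:principal}
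 \text{a Weil divisor on $N$ that is Cartier at the origin is principal.}
\end{equation}

For $F\subseteq\Gamma$, put $N_F=\Spec\C[x_\alpha:\alpha\in F]$, and let $\rk F$ be the dimension of the span of $F$. We call $N_F$ \emph{toric} if $\dim N_F=\rk F$.

\begin{lemma}\label{lem:toric}
We have $\dim N_F\ge\rk F$. Equality holds if and only if, after rescaling the generators, $x_\alpha\mapsto\chi^\alpha$ embeds $\C[N_F]$ in the group algebra $\C[\Lambda]$. In that case no element of $F$ is a sum of two or more elements of $F$, repetitions allowed.
\end{lemma}
\begin{proof}
Since $N_F$ is irreducible, it has a point at which no coordinate vanishes. Rescale so that this point is $(1,\dots,1)$. Its orbit closure is $\Spec\C[\chi^\alpha:\alpha\in F]$, which has dimension $\rk F$. This proves the first two assertions. In the toric case, a relation $\alpha=\beta_1+\dots+\beta_l$ with $l\ge2$ would make the generator $x_\alpha=x_{\beta_1}\cdots x_{\beta_l}$ redundant.
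\end{proof}

In particular, $N_F=\A^F$ when $F$ is linearly independent.

\subsection{Contraction onto a face}
A \emph{face} of $\Gamma$ is a subset $F=\Gamma\cap\ker f$, where $f:\Lambda\to\Z$ is linear and nonnegative on $\Gamma$. Such an $f$ gives a grading $A=\bigoplus_{n\ge0}A_n$ with $A_0=\C[N_F]$. The ring $A_0=A\cap\Frac A_0$ is normal, so $N_F$ is again a root cone. The inclusion $A_0\subseteq A$ gives a projection $\pi:N\to N_F$. The quotient $A\to A/A_+=A_0$ identifies $N_F$ with the locus in $N$ where the coordinates outside $F$ vanish. Put
\[
 Z_F=\pi^{-1}(0)=\{y\in N: x_\alpha(y)=0\text{ for all }\alpha\in F\}.
\]

\begin{lemma}\label{lem:face}
Let $F$ be a nonempty face with $\Pic(N_F^\circ)=0$. Then every line bundle on $N^\circ$ is defined by a Cartier divisor supported on $Z_F\cap N^\circ$.
\end{lemma}
\begin{proof}
A line bundle $L$ on $N^\circ$ is the restriction of a divisorial ideal $M=\bigoplus M_n$ of $A$ that is homogeneous for $f$. Let $M_n$ be its lowest nonzero piece. The $A_0$-module $M/A_+M$ is invertible on $N_F^\circ$, where it is the restriction of $L$. It has $M_n$ as a direct summand, and all stalks of $M_n$ are nonzero because $M_n$ is torsion-free over $A_0$. Hence $M_n=M/A_+M$ over $N_F^\circ$.

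So over $N_F^\circ$ the module $M_n$ is invertible, and by induction on the degree it generates $M$. The map $\pi^*M_n\to L$ is therefore a surjection of line bundles on $\pi^{-1}(N_F^\circ)=N\setminus Z_F$, hence an isomorphism. Since $\Pic(N_F^\circ)=0$, the bundle $L$ has a nowhere vanishing section on $N\setminus Z_F$. Take the divisor of this rational section.
\end{proof}

\subsection{Reduction to a slice}
Let $X\subseteq G/P$ be a Schubert variety, and let $C_v=BvP/P$ be one of its cells. The \emph{slice} of $X$ at $v$ is $N=X\cap B^-vP/P$, where $B^-$ is the opposite Borel subgroup. We use three standard facts; for the last two see \cite[Lemma~A.4]{KL79} and \cite[\S1]{BP99}.
\begin{enumerate}
\item The variety $X$ is normal \cite{RR85}. It is a finite union of $B$-orbits, its cells, and each cell is an affine space.
\item The opposite cell $B^-vP/P$ is an affine space with origin $vP$, and it has coordinates whose $T$-weights are distinct positive roots. It meets $\overline{C_v}$ only at the origin.
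\item There is a connected subgroup $U_v\subseteq B$ such that the action map $U_v\times N\to X$ is an open immersion taking $U_v\times\{0\}$ onto $C_v$.
\end{enumerate}
By (1) and (3), the slice is normal and irreducible. By (2), it becomes a root cone once redundant coordinates are discarded. By (1), any Weil divisor $D$ on $X$ is linearly equivalent to one supported on the complement of the open cell. Such a divisor is $B$-stable, so $\NC(D)$ is always $B$-stable. Each component of $\NC(D)$ is therefore the closure of a cell.

\begin{proposition}\label{prop:slice}
Let $Y=\overline{C_v}$ be an irreducible component of $\NC(D)$, and let $N$ be the slice of $X$ at $v$.
\begin{enumerate}
\item[(a)] We have $\dim N\ge2$ and $\Pic(N^\circ)\ne0$.
\item[(b)] If $D$ is $\Q$-Cartier at $\eta_Y$, then $\Pic(N^\circ)$ has nonzero torsion.
\item[(c)] If $N^\circ$ is smooth, then $Y\in\M(X)$.
\end{enumerate}
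\end{proposition}
\begin{proof}
We may assume that $D$ is $B$-stable. On the chart it then has the form $U_v\times D'$ for a Weil divisor $D'$ on $N$. Since the projection to $N$ is smooth and surjective, $\NC(D')=\NC(D)\cap N$. A component of $\NC(D)$ that meets $N$ is closed and $T$-stable, so it contains the origin. Being $B$-stable, it then contains $Y$, and so equals $Y$. Thus $\NC(D')=Y\cap N=\{0\}$.

In particular the origin is singular, and normality gives $\dim N\ge2$. If the line bundle $\OO(D')|_{N^\circ}$ were trivial, then $D'$ would be principal on $N^\circ$ and hence on $N$. This proves (a).

If $kD$ is Cartier at $\eta_Y$ for some $k>0$, it is Cartier along the orbit $C_v$. Then $kD'$ is principal by \eqref{eq:principal}, which proves (b). If $N^\circ$ is smooth, then $\Sing X$ meets the open chart exactly in $C_v$, which proves (c).
\end{proof}

\section{Divisor detection in type A}\label{sec:A}

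\subsection{The graph of a root cone}
Let $N$ be a root cone of type~A. Draw a root $e_j-e_i\in\Gamma$ as an edge $i\to j$, with coordinate $x_{ij}$, and omit isolated vertices. Then $\Gamma$ is an acyclic directed graph without multiple edges. Its rank is the number of vertices minus the number of connected components. Negating the grading reverses all edges and does not change $N$. By Lemma~\ref{lem:toric},
\begin{equation}\label{eq:path}
 \text{if $N$ is toric, no edge joins the two ends of a directed path of length at least two.}
\end{equation}
In particular, the graph of a toric root cone has no triangle.

Let $I$ be a set of vertices that no edge enters from outside. Deleting the edges from $I$ to its complement leaves a face $F(I)$: take $f(e_i)=0$ for $i\in I$ and $f(e_i)=1$ otherwise. In particular $\Gamma-s$ is a face whenever $s$ is a source or a sink. We abbreviate $Z_{\Gamma-s}$ to $Z_s$. It lies in the coordinate subspace spanned by the edges at $s$.

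Write $V\Rightarrow V'$ for the set of all edges from $V$ to $V'$. A \emph{Segre graph} is a graph of one of the following forms, with disjoint nonempty sets $V_i$:
\[
 V_1\Rightarrow V_2\quad(|V_1|,|V_2|\ge2),
 \qquad\qquad
 V_1\Rightarrow V_2\Rightarrow V_3\quad(|V_2|=2).
\]
As an undirected graph, it is complete bipartite with at least two vertices on each side. All its sources have the same neighbours. Reversing its edges, or duplicating a source, gives another Segre graph.

\subsection{The classification}

\begin{theorem}\label{thm:segre}
Let $N$ be a root cone of type~A with $\Pic(N^\circ)\ne0$. Then $N$ is toric and $\Gamma$ is a Segre graph. Consequently $N$ is isomorphic to the variety of $p\times q$ matrices of rank at most one for some $p,q\ge2$, and $N^\circ$ is smooth.
\end{theorem}
\begin{proof}
We prove the first assertion by induction on the number of edges. Let $m$ be the number of vertices and put $d=\dim N$. The hypothesis implies that $N$ is not an affine space; in particular $\Gamma\ne\varnothing$.

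\smallskip\noindent\emph{Step 1: every vertex has at least two neighbours.}
Suppose that $\alpha$ is the only edge at some vertex. Then $\alpha$ lies outside the span of the other edges. Hence $F=\{\alpha\}$ is a face, and $x_\alpha$ is a polynomial variable over the algebra generated by the other coordinates. So $N_F^\circ=\Gm$, and $Z_F$ is a principal prime divisor. Lemma~\ref{lem:face} gives $\Pic(N^\circ)=0$, a contradiction.

\smallskip\noindent\emph{Step 2: the case in which $\Pic(N_{\Gamma-s}^\circ)=0$ for some source or sink $s$.}
We may assume that $s$ is a source. Let $J$ be its set of neighbours, and put $k=|J|\ge2$. Then $k\le\rk\Gamma\le d$. If $d=k$, then $N$ is toric and the vertex set is $\{s\}\cup J$. Step~1 then produces a triangle, contrary to \eqref{eq:path}. Thus $d\ge k+1$.

By Lemma~\ref{lem:face}, the closed set $Z_s\subseteq\A^k$ supports a nonzero Cartier divisor of $N^\circ$. Therefore
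\begin{equation}\label{eq:star}
 d=k+1,\qquad Z_s=\A^k,
\end{equation}
and a positive multiple of the prime divisor $Z_s$ is Cartier on $N^\circ$. Krull's principal ideal theorem now shows that
\begin{equation}\label{eq:krull}
 \text{if a $k$-dimensional linear space in $N$ meets $Z_s$ in a line, then $k=2$.}
\end{equation}

Suppose that $s$ is adjacent to all other vertices, and let $t$ be a sink. Then $\Gamma-t$ is not a Segre graph, so $\Pic(N_{\Gamma-t}^\circ)=0$ by induction. Hence \eqref{eq:star} applies to $t$ as well: $Z_t$ is the whole coordinate subspace of the edges at $t$, and its dimension is $d-1=k$. It meets $Z_s$ in the $x_{st}$-axis, so $k=2$ by \eqref{eq:krull}. Then $\Gamma$ is a triangle and $d=3$, so $N=\A^3$, a contradiction.

So there is a vertex $t\notin\{s\}\cup J$. Then $k+1\le\rk\Gamma\le d=k+1$, and $N$ is toric. By Step~1, a second connected component would contribute at least two to the rank. Hence $\Gamma$ is connected, and its vertex set is $\{s,t\}\cup J$. As there are no triangles, Step~1 shows that every vertex of $J$ is adjacent to $t$. By \eqref{eq:path} there is no path $s\to j\to t\to j'$. Therefore $\Gamma$ is either the Segre graph $\{s,t\}\Rightarrow J$, or $\{s\}\Rightarrow J\Rightarrow\{t\}$.

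In the second case choose $j\in J$. The face $F=F(\{s,j\})$ consists of $s\to j$ and the edges $j'\to t$ with $j'\ne j$. These $k$ edges are independent, so $N_F=\A^k\subseteq N$. This space meets $Z_s$ in the $x_{sj}$-axis. By \eqref{eq:krull} we have $k=2$, and $\Gamma$ is again a Segre graph.

\smallskip\noindent\emph{Step 3: the remaining case.}
Now induction applies to $\Gamma-s$ for every source or sink $s$. Thus $\Gamma-s$ is a Segre graph, with $m-1$ vertices by Step~1, and $N_{\Gamma-s}$ is toric of dimension $m-2$. After reversing the edges if necessary, we can choose vertices $s\ne t$ such that either both are sources, or $s$ is the only source and $t$ is the only sink. Put $\Delta=\Gamma-s-t$. This is a connected complete bipartite graph, and for each of $s$ and $t$ the neighbours in $\Delta$ form one of its two sides. Since $N_{\Gamma-s}$ is toric, so is $N_\Delta$ by Lemma~\ref{lem:toric}. Hence $\dim N_\Delta=m-3$.

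Suppose first that $s$ and $t$ are sources with the same neighbours. Then $\Gamma$ arises from $\Gamma-t$ by duplicating a source, so it is a Segre graph. The ring $A$ is generated by $\C[N_{\Gamma-s}]$ and $\C[N_{\Gamma-t}]$, each of transcendence degree one over $\C[N_\Delta]$. So $d\le m-1=\rk\Gamma$, and $N$ is toric, as required.

We rule out the other possibilities. We claim that in these, after interchanging two sources if necessary,
\begin{equation}\label{eq:shape}
 \Gamma-t=\bigl(\{s\}\Rightarrow\{a,b\}\Rightarrow R\bigr),
 \qquad\text{and $R$ is the set of neighbours of $t$ in $\Delta$.}
\end{equation}
The first condition says that $s$ is the only source of the Segre graph $\Gamma-t$.
\begin{itemize}
\item Suppose that $s$ and $t$ are sources joined to opposite sides of $\Delta$. A source $a$ of $\Delta$ is adjacent to one of them, say $s$. The only edge of $\Gamma-t$ entering $a$ is $s\to a$. All sources of $\Gamma-t$ have the same neighbours, so $s$ is the only one. The vertex $t$ is joined to the opposite side of $\Delta$, which is $R$.
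\item Suppose that $s$ is the only source of $\Gamma$ and $t$ is its only sink. Then $s$ is the only source of $\Gamma-t$. The vertices of $R$ are not sinks of $\Gamma$, so $R$ is the side joined to $t$.
\end{itemize}
This proves \eqref{eq:shape}.

No edge enters $\{s,a,b\}$ from outside. The face $F=F(\{s,a,b\})$ consists of $s\to a$, $s\to b$ and the edges between $t$ and $R$. It is a forest, so $N_F$ is an affine space. The edges outside $F$ are those of $\Delta$, and possibly $s\to t$. If $s\to t$ is absent, then $Z_F$ embeds in $N_\Delta$, and
\[
 \dim Z_F\le m-3,\qquad d\ge\rk\Gamma=m-1.
\]
If $s\to t$ is present, then $Z_F$ embeds in $N_\Delta\times\A^1$. In this case $t$ is a sink, so there is a path $s\to a\to r\to t$ with $r\in R$, and $N$ is not toric by \eqref{eq:path}. Hence
\[
 \dim Z_F\le m-2,\qquad d\ge m.
\]
In both cases $Z_F$ contains no divisor. Lemma~\ref{lem:face} gives $\Pic(N^\circ)=0$, a contradiction. This completes the induction.

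\smallskip\noindent\emph{Step 4: the matrices.}
By Lemma~\ref{lem:toric} we may write $x_{ij}=z_j/z_i$ with independent variables $z_i$. If $\Gamma=(V_1\Rightarrow V_2)$, then $(x_{ij})$ is a general matrix of rank one. If $\Gamma=(V_1\Rightarrow\{a,b\}\Rightarrow V_3)$, then the rows
\[
 (x_{ia},x_{ib})=\frac1{z_i}(z_a,z_b)\quad(i\in V_1),\qquad
 (x_{bj},x_{aj})=\frac{z_j}{z_az_b}(z_a,z_b)\quad(j\in V_3)
\]
form a general matrix of rank one. In both cases $N^\circ$ is the set of $p\times q$ matrices of rank one. It is an orbit of $\GL_p\times\GL_q$, hence smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $D$ be a Weil divisor. By Proposition~\ref{prop:slice}(a), Theorem~\ref{thm:segre} and Proposition~\ref{prop:slice}(c), every component of the closed set $\NC(D)$ belongs to $\M(X)$. This is the assertion about loci.

Any class in $\Cl(\OO_{X,x})$ is represented by a Weil divisor $D$ on $X$, obtained by taking closures of prime divisors. If the class is nonzero, then $x$ lies on a component $Y$ of $\NC(D)$. Then $Y\in\M(X)$, and the class is nonzero at $\eta_Y$. So $\rho_x$ is injective.
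\end{proof}

\section{Torsion detection in every finite type}\label{sec:torsion}

\subsection{Faces and fundamental groups}
Fundamental groups refer to the complex topology. We need two classical results.
\begin{enumerate}
\item[(T1)] If $W$ is a nonempty Zariski open subset of a normal irreducible variety $V$, then $\pi_1(W)\to\pi_1(V)$ is surjective \cite[(0.7)]{FL81}.
\item[(T2)] The link of a point on a hypersurface in $\A^4$ is simply connected, whether or not the singularity is isolated \cite[Theorem~5.2]{Mil68}.
\end{enumerate}
For a root cone, the positive grading makes $N^\circ$ homotopy equivalent to the link of the origin.

\begin{lemma}\label{lem:pi}
For every nonempty face $F$ of a root cone $N$, the map $\pi_1(N_F^\circ)\to\pi_1(N^\circ)$ is surjective.
\end{lemma}
\begin{proof}
Let $f$ define $F$. The maps $(x_\alpha)\mapsto(\tau^{f(\alpha)}x_\alpha)$, for $0\le\tau\le1$, give a deformation retraction of $N\setminus Z_F$ onto $N_F^\circ$. Apply (T1).
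\end{proof}

\begin{theorem}\label{thm:veronese}
Let $N$ be a root cone of dimension $d\ge2$ such that $N^\circ$ is not simply connected. Then $\Gamma$ lies in one irreducible component of $\Phi$. Unless that component has type $G_2$, we have $N\simeq\A^d/\{\pm1\}$, so that $N^\circ$ is smooth.
\end{theorem}
\begin{proof}
The convex cone $\sigma=\mathbb R_{\ge0}\Gamma$ is pointed and has dimension at least two. Call the roots on its extreme rays \emph{extreme}, and call two of them \emph{adjacent} if they span a face of $\sigma$. The graph of a polytope is connected, so any two extreme roots are linked by a chain of adjacent ones.

\smallskip\noindent\emph{Faces of rank two.}
Let $\alpha,\beta$ be adjacent, and let $F$ be the face of $\Gamma$ that they span. By Lemma~\ref{lem:pi} and (T2), the cone $N_F$ is neither an affine space nor a hypersurface in $\A^4$. In particular $|F|\ge3$, so $\alpha$ and $\beta$ lie in the same component of $\Phi$. This proves the first assertion.

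Assume from now on that $\Phi$ is irreducible and not of type $G_2$. The roots in the plane of $F$ form a system of type $A_2$ or $B_2$, so $|F|\le4$. The exclusions above leave only $\dim N_F=2$. Thus $N_F$ is toric, and no element of $F$ is a sum of others. This rules out $A_2$. In $B_2$ the positive roots are $\gamma$, $\gamma+\delta$, $\gamma+2\delta$ and $\delta$. The set $F$ contains at least two of the first three, so it cannot contain $\delta$. Hence $F=\{\gamma,\gamma+\delta,\gamma+2\delta\}$, and
\begin{equation}\label{eq:adjacent}
 \alpha,\beta\text{ are long},\qquad \alpha-\beta\in2\Lambda,\qquad
 \tfrac12(\alpha+\beta)\in\Gamma,\qquad
 x_{(\alpha+\beta)/2}^2\in\C^*x_\alpha x_\beta.
\end{equation}

\smallskip\noindent\emph{The whole cone.}
Let $\alpha_1,\dots,\alpha_k$ be the extreme roots. By \eqref{eq:adjacent} they are all long and congruent modulo $2\Lambda$. Hence $\langle\alpha_i,\alpha_j^\vee\rangle\equiv\langle\alpha_j,\alpha_j^\vee\rangle\equiv0\pmod 2$. For $i\ne j$ this integer lies in $\{0,\pm1\}$, so it is zero. After scaling the inner product, we may write $\alpha_i=2\eps_i$ with $\eps_1,\dots,\eps_k$ orthonormal.

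So $\sigma$ is an orthant, any two extreme roots are adjacent, and $\Gamma$ contains $\Gamma'=\{\eps_i+\eps_j:i\le j\}$. By \eqref{eq:adjacent}, the ring $\C[N_{\Gamma'}]$ is algebraic over $\C[x_{\alpha_1},\dots,x_{\alpha_k}]$. Lemma~\ref{lem:toric} therefore gives
\[
 N_{\Gamma'}\simeq\Spec\C[z_iz_j:1\le i\le j\le k]=\A^k/\{\pm1\}.
\]

It remains to show that $\Gamma=\Gamma'$. A root $\mu=\sum c_i\eps_i$ in $\sigma$ has $c_i=\langle\mu,\alpha_i^\vee\rangle\in\Z_{\ge0}$ and $\sum c_i^2\in\{2,4\}$. So an element $\mu$ of $\Gamma\setminus\Gamma'$ is a sum of four distinct $\eps_i$, say $\mu=(\eps_1+\eps_2)+(\eps_3+\eps_4)$. Let $F$ be the face spanned by $\alpha_1,\dots,\alpha_4$. Then $F\setminus\Gamma'=\{\mu\}$, and $N_F$ is not toric. Hence $x_\mu$ is transcendental over the other coordinates of $N_F$, and $N_F=V\times\A^1$ with $V=\A^4/\{\pm1\}$.

Since $V$ is contractible, $\pi_1(V\times\Gm)$ is generated by a loop in $\{y\}\times\Gm$, where we may take $y\ne0$. This loop contracts in $\{y\}\times\A^1\subseteq N_F^\circ$. By (T1), $N_F^\circ$ is simply connected, contrary to Lemma~\ref{lem:pi}.
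\end{proof}

\subsection{Type \texorpdfstring{$G_2$}{G2} and the conclusion}

\begin{lemma}\label{lem:G2}
If $N$ is a slice of a Schubert variety of type $G_2$ and $\dim N\ge3$, then $\Pic(N^\circ)=0$.
\end{lemma}
\begin{proof}
A slice in $G/P$ is isomorphic to the slice in $G/B$ given by the longest coset representatives. So let $N$ be the slice at $v$ of $X=\overline{C_w}\subseteq G/B$, where $\ell(w)\ge\ell(v)+3$. Let $D'$ be a Weil divisor on $N$ that is Cartier on $N^\circ$, and let $D$ be the closure of $U_v\times D'$ in $X$. The Weyl group is dihedral, so every cell $C_u\subseteq X$ with $\ell(u)>\ell(v)$ has $C_v$ in its closure. Such a cell therefore meets $U_v\times N^\circ$. Since $\NC(D)$ is $B$-stable, $D$ is Cartier along all these cells.

Number the simple reflections so that $w>ws_1>ws_1s_2$. The $T$-stable curves joining $w$ to $ws_1$ and $ws_1$ to $ws_1s_2$ are fibres of the two $\PP^1$-fibrations of $G/B$. They lie in $C_w\cup C_{ws_1}\cup C_{ws_1s_2}$. Let $H\subseteq\Cl(X)$ be the group of classes that are Cartier along both curves, so that $[D]\in H$. The degrees on the two curves define a map $H\to\Z^2$, which is already surjective on the image of $\Pic(G/B)$.

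The group $\Cl(X)$ is generated by the two Schubert divisors of $X$, so its subgroup $H$ is generated by two elements. The surjection $H\to\Z^2$ is therefore injective, and $H$ is the image of $\Pic(G/B)$. Thus $D$ is Cartier, and $D'$ is principal by \eqref{eq:principal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Represent a nonzero torsion class at $x$ by a Weil divisor $D$ on $X$, and choose a component $Y$ of $\NC(D)$ through $x$. The class is nonzero at $\eta_Y$, so it suffices to show that $Y\in\M(X)$. Let $N$ be the slice along $Y$. By Proposition~\ref{prop:slice}, we have $\dim N\ge2$, and $N^\circ$ carries a nontrivial line bundle of finite order. The associated cyclic \'etale cover has no section, so $N^\circ$ is not simply connected.

The slice $N$ is a product of slices for the simple factors of $G$. By Theorem~\ref{thm:veronese}, only one of them has positive dimension, and $N^\circ$ is smooth if that factor is not of type $G_2$. If it is of type $G_2$, then $\dim N=2$ by Lemma~\ref{lem:G2}. The singular locus of the normal surface $N$ is finite and stable under the contraction, so $N^\circ$ is again smooth. Proposition~\ref{prop:slice}(c) gives $Y\in\M(X)$.
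\end{proof}

\section{Canonical loci, factorial loci and Cartier indices}

We finish by recovering the consequences drawn in \cite[Section~6]{Dou26}.

\begin{corollary}
Conjecture~\ref{conj} holds for complete and partial flag varieties. It also holds with ``factorial'' in place of ``Gorenstein''.
\end{corollary}
\begin{proof}
Since $X$ is normal and Cohen--Macaulay \cite{Ram85}, its non-Gorenstein locus is $\NC(K_X)$ for a canonical divisor $K_X$. Its nonfactorial locus is the union of the sets $\NC(D)$ over all Weil divisors $D$. Apply Theorem~\ref{thm:A}.
\end{proof}

\begin{corollary}
Let $X$ be a Schubert variety of any finite type, and let $D$ be $\Q$-Cartier at $x$. The Cartier index of $D$ at $x$ is the least common multiple of its indices at the points $\eta_Y$ with $Y\in\M(X)$ and $x\in Y$.
\end{corollary}
\begin{proof}
The index is the order of the local class of $D$. By Theorem~\ref{thm:torsion}, $\rho_x$ preserves this order.
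\end{proof}

\end{document}
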